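\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title[Concentrated hollow vortices]{Concentrated steady hollow vortices in the plane and their spectral stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

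\begin{abstract}
A hollow vortex is a cavity of uniform pressure around which a planar ideal fluid circulates. We study the spectral stability of $N\ge2$ steady hollow vortices of size $\rho$ near a relative equilibrium of point vortices. In contrast with vortex patches, it is not decided by the point vortex system. On every analytic branch of such steady states, the unstable values of $\rho$ form an open dense set. Nevertheless they have measure $O(\ep^4)$ in $(0,\ep)$ for Pocklington's translating pair, for regular polygons of at most six vortices, and, for almost all ratios of the radii, near every strongly stable rotating configuration. In these cases the stable sizes form a nowhere dense set of positive measure. A translating pair with unequal cores is unstable at every small size, with growth rate of order $\rho$. The proofs reduce the high frequency spectrum to Hill's equation, whose gaps are bounded from below by means of Picard's theorem.
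\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Consider an ideal fluid outside $N\ge2$ disjoint Jordan domains $\CC_1(t),\dots,\CC_N(t)\subset\R^2\cong\C$, called the cores. Its velocity $u$ and pressure $P$ satisfy
\begin{subequations}\label{E:Euler}
\be
\p_tu+(u\cdot\nabla)u=-\nabla P,\qquad \nabla\cdot u=\nabla\times u=0,\qquad u\to0\ \text{ as }|z|\to\infty .
\ee
Each $\p\CC_k$ moves with the fluid, and
\be
P|_{\p\CC_k}=P_k(t),\qquad |\CC_k(t)|=const,\qquad \oint_{\p\CC_k}u\cdot d\vec S=\gamma_k\ne0 .
\ee
\end{subequations}
Such cores are known as hollow vortices. We call a solution \emph{steady} if it does not depend on time in a frame moving with the rigid velocity field $v_*(z)=c+i\Omega z$. There are three regimes: rotating ($\Omega\ne0=c$), translating ($c\neq0=\Omega$, $\sum\gamma_k=0$), and stationary ($c=\Omega=0$). A steady state is \emph{unstable} if \eqref{E:Euler}, linearized in this frame with the areas and circulations fixed, has an eigenvalue $\lambda$ with $\re\lambda>0$. Otherwise it is \emph{spectrally stable}. See Subsection \ref{SS:Lin}.

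When the cores shrink to distinct points $z_k$, one obtains a steady configuration of point vortices,
\be\label{E:PV}
F_k:=\sum_{l\ne k}\frac{\gamma_l}{2\pi i(z_k-z_l)}-\overline{v_*(z_k)}=0,\qquad k=1,\dots,N .
\ee
With $\delta_k$ and $\wt\delta_k$ the variations of $z_k$ and $\bar z_k$, its eigenvalue problem is
\be\label{E:LPV}
(\Omega+i\lambda)\wt\delta_k+\sum_{l\ne k}\frac{\gamma_l}{2\pi}\frac{\delta_k-\delta_l}{(z_k-z_l)^2}=0,\qquad
(\Omega-i\lambda)\delta_k+\sum_{l\ne k}\frac{\gamma_l}{2\pi}\frac{\wt\delta_k-\wt\delta_l}{(\bar z_k-\bar z_l)^2}=0 .
\ee
A rotating configuration is \emph{strongly stable} if all its eigenvalues are imaginary, $0$ has geometric multiplicity one and algebraic multiplicity two, and $\sum\gamma_k(|\delta_k|^2-|\wt\delta_k|^2)$ is definite on each of the other eigenspaces. A steady configuration is \emph{non-degenerate} if the differential of $(F_k)$ in the parameters $(z_k,\gamma_k,\Omega,c)$ of its regime has real rank $2N-1$, $2N-2$, or $2N-3$, respectively.

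Fix $\vec r\in(\R^+)^N$ and let $\rho_k=\rho r_k$. A \emph{branch} at a steady configuration is a family of steady hollow vortices, $0<\rho<\rho_0\ll1$, such that the exterior of $\CC_k$ is the image of $\{|\zeta|>1\}$ under a conformal map
\be\label{E:CM}
\Gamma_k(\zeta)=z_k+\rho_k\zeta\Big(1+\sum_{n\ge2}\frac{\alpha_{k,n}}{1-n}\zeta^{-n}\Big).
\ee
The parameters $(z_k,\gamma_k,\Omega,c)$ and the sequences $(\alpha_{k,n})_n\in\ell^1$ are required to be analytic at $\rho=0$, where they reduce to the given configuration and to $0$. We write $\CU\subset(0,\rho_0)$ for the set of unstable $\rho$.

The first theorem supplies the steady states. Similar results are known, see the discussion below.

\begin{theorem}\label{T:exist}
At each non-degenerate steady configuration there is a branch for every $\vec r$. In particular there are the following branches.
\begin{enumerate}
\item[(a)] At a strongly stable rotating configuration: branches with $\gamma_k$ and $\Omega$ fixed, depending analytically on $\vec r$.
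\item[(b)] At a regular polygon of equal vortices: an $N$-fold symmetric branch with $r_k=1$.
\item[(c)] At a translating pair $\gamma_1=-\gamma_2$: a branch for each $\vec r$ with $z_k$ and $\gamma_k$ fixed. If $r_1=r_2$, the cores are mirror images of each other. This is Pocklington's pair.
\end{enumerate}
\end{theorem}

The next theorem recovers the point vortex spectrum and exhibits an instability that the point vortices do not have. Evaluated at $\rho=0$, let
\be\label{E:S}
S_{k,p}=\sum_{l\ne k}\frac{\gamma_l}{\gamma_k(z_k-z_l)^p}.
\ee

\begin{theorem}\label{T:low}
The following hold on any branch as $\rho\to0$.
\begin{enumerate}
\item Exactly $2N$ eigenvalues converge to those of \eqref{E:LPV}. All others satisfy $|\lambda|\ge C^{-1}\rho^{-2}$.
\item Suppose that $\Omega=0$ and that, for some $k$, $S_{k,3}\ne0$ and
\be\label{E:NR}
2|\gamma_k|r_k^{-2}\ne(n\pm\sqrt n)|\gamma_l|r_l^{-2}\qquad\text{for all }l\ne k,\ n\ge1 .
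\ee
Then there is an eigenvalue with $\re\lambda=\frac{\sqrt2}{\pi}|\gamma_kS_{k,3}|\,r_k\rho+O(\rho^2)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:pair}
A translating pair with $r_1\ne r_2$ is unstable for all small $\rho>0$.
\end{corollary}

Our main result needs no assumption on the configuration.

\begin{theorem}\label{T:dense}
On every branch, $\CU$ is open and dense in $(0,\rho_0)$. For all $\rho$ in a dense $G_\delta$ subset there are infinitely many eigenvalues with $\re\lambda>0$. The same holds on every analytic continuation of the branch.
\end{theorem}

By an \emph{analytic continuation} we mean a family of steady states over an open interval which, on some subinterval, is a reparametrized piece of the branch. We require that $\Omega$, $c$, and the data $Z_k(s),\sigma_k$ of Subsection \ref{SS:Lin} be real analytic, jointly in $s$ and the parameter, and that the Taylor sign condition hold, namely $\p_nP>0$ for the normal $n$ pointing into the fluid. No smallness of the cores is involved.

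Although dense, the unstable set is often very thin.

\begin{theorem}\label{T:stable}
The Lebesgue measure of $\CU\cap(0,\ep)$ is $O(\ep^4)$ as $\ep\to0$ on the following branches of Theorem \ref{T:exist}: those in {\rm(a)} for almost every $\vec r$, those in {\rm(b)} for $2\le N\le6$, and Pocklington's pair.
\end{theorem}

\begin{remark}
In these three cases the spectrally stable sizes form a relatively closed, nowhere dense set of density one at $\rho=0$. Polygons with $N\ge8$ are unstable for all small $\rho$ by Theorem \ref{T:low}(1) and Havelock's computation \cite{Ha}. We do not determine the measure of $\CU$ for $N=7$, and we make no claim on nonlinear stability.
\end{remark}

The mechanism is as follows. Kelvin \cite{Ke} found that a circular hollow vortex oscillates with frequencies proportional to $m\pm\sqrt m$. The two families carry energy of opposite signs, so their collisions may produce growing modes. The exact collision $1+\sqrt1=4-\sqrt4$ is behind Theorem \ref{T:low}(2). Infinitely many other collisions take place as $\rho$ varies. The coupling at these is exponentially weak, and the main difficulty is to show that it does not vanish.

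There is a long history of steady hollow vortices. Explicit families include Pocklington's pair \cite{Po,CLF}, the row of Baker, Saffman and Sheffield \cite{BSS}, and the vortex in a strain of Llewellyn Smith and Crowdy \cite{LC}. General point vortex configurations were desingularized by Traizet \cite{Tr}, Chen, Walsh and Wheeler \cite{CWW1}, and Oikonomou and Walsh \cite{OW}. In the rotating case \cite{CWW1} prescribes a constant relative speed on the cores. This differs from the constant pressure condition used here and in \cite{CWW2}. We prove Theorem \ref{T:exist} for this reason, and because we need the structure of the expansion in $\rho$.

The stability of non-circular hollow vortices has been investigated numerically \cite{BSS,LC,CLF,CR}. In particular, the resonance in Theorem \ref{T:low}(2) was discovered in \cite{LC} for a single vortex in a strain of order three, see also \cite{CR}. We know of no earlier rigorous result on the stability of several interacting hollow vortices. The recent stability theorem in \cite{SWZ} concerns point vortices. For concentrated vortex patches, Wan \cite{Wan} and Long, Wang and Zeng \cite{LWZ} showed that the shape modes are stable, so that the point vortex system essentially decides the linear stability. Theorem \ref{T:dense} shows that this fails for hollow vortices. As in \cite{LWZ}, we describe each core by its own conformal map and radius.

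Collisions of modes of opposite energy also destabilize Stokes waves \cite{MS}. Berti, Corsi, Maspero and Ventura \cite{BCMV} treated collisions of every order at small amplitude. Rodrigues, Sun and Yang \cite{RSY} proved generic instability at any amplitude in finite depth, using a sequence of instability indices which are analytic in the wave. Our use of analyticity is related to theirs. There the Floquet exponent can be adjusted to produce a collision. Here there is no such parameter, so we need quantitative lower bounds on the coupling. The $2\times2$ reduction of Hill's operator is standard \cite{DM,Poe}, and the series in Subsection \ref{SS:beta} are those of Gasymov \cite{Ga}.

Section \ref{S:Pre} contains preliminaries and Section \ref{S:steady} the construction of the branches. The low frequency spectrum is analyzed in Section \ref{S:low} and the high frequency spectrum in Section \ref{S:high}. Theorems \ref{T:dense} and \ref{T:stable} are proved in Sections \ref{S:dense} and \ref{S:stable}.

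\vspace{.08in}
\noindent{\bf Notations.}
\begin{itemize}
\item For a $2\pi$-periodic $f$, $\av f$ is its mean, $\hat f(n)$ its Fourier coefficients, $\Pi f=f-\av f$, and $Df=-if'$.
\item $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$, summed over the cores. The mode $e^{ims}$ on the $k$-th core has the index $(k,m)$.
\item $C$ and $c_0$ are large and small positive constants which may change from line to line. We write $A\asymp B$ if $c_0|B|\le|A|\le C|B|$.
\end{itemize}

\section{Preliminaries: analytic families, the linearized equations, and layer potentials}\label{S:Pre}

\subsection{A class of analytic families}\label{SS:P}
Fix $k$. Let $\CP$ be the class of functions
\[
f(\rho,s)=\mathbf f(\rho,\rho_ke^{is},\rho_ke^{-is}),\qquad \mathbf f\text{ holomorphic near }0\in\C^3 .
\]
Equivalently, $f$ is analytic at $\rho=0$ with values in $C(S^1)$, and the coefficient of $\rho^n$ is a trigonometric polynomial of degree at most $n$. Such $f$ satisfy $|\hat f(n)|\le C(C\rho)^{|n|}$. Define the \emph{leading part}
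\[
f^\sharp(x)=\mathbf f(0,x,0)=\sum_{n\ge0}f_nx^n,\qquad\text{so that}\quad \hat f(n)=f_n\rho_k^n+O(\rho^{n+1}),\quad n\ge0 .
\]
The class $\CP$ is preserved by products, holomorphic substitutions, conjugation, differentiation, and taking primitives of functions of mean zero. The map $\sharp$ commutes with products and substitutions, turns $\p_s$ into $ix\p_x$, and kills $\rho\CP$. A change of variable $s'=s+f$ with $f\in\CP$, $f|_{\rho=0}=0$, corresponds to the local biholomorphism $(x,y)\mapsto(xe^{i\mathbf f},ye^{-i\mathbf f})$. It therefore preserves $\CP$ and acts on leading parts by composition.

\subsection{The linearized equations}\label{SS:Lin}
Consider a steady state with analytic boundaries on which the relative velocity $U=u-v_*$ does not vanish. Parametrize $\p\CC_k$ counterclockwise by a $2\pi$-periodic $Z_k(s)$ so that the particles move as $Z_k(s+\rho^{-2}\sigma_kt)$. Here $\rho$ only fixes the unit of time, and on a branch it is the size parameter. Let $n$ be the unit normal pointing into the fluid, and define the Taylor coefficient $V_k(s)\in\R$ by
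\be\label{E:V}
\nabla P=\rho^{-4}\sigma_k^2V_k|Z_k'|\,n\qquad\text{on }\p\CC_k .
\ee

A perturbation consists of a normal displacement $\eta_k/|Z_k'|$, with $\av{\eta_k}=0$, and a bounded single-valued harmonic potential $\varphi$. The pressure varies by $-(\p_t+U\cdot\nabla)\varphi$. The two boundary conditions therefore become
\[
(\p_t+\rho^{-2}\sigma_k\p_s)\eta_k=|Z_k'|\p_n\varphi,\qquad
(\p_t+\rho^{-2}\sigma_k\p_s)\varphi=\rho^{-4}\sigma_k^2V_k\eta_k+const_k(t).
\]
Let $\CN$ map the Neumann data $(-|Z_k'|\p_n\varphi)_k$ to the traces $(\Pi\varphi|_{\p\CC_k})_k$. It is a positive self-adjoint operator on $N$-tuples of functions of mean zero. Put $G=\CN^{-1}$. For solutions proportional to $e^{\lambda t}$, set $\lambda=-i\rho^{-2}\omega$ and $\phi=i\rho^2\Pi\varphi$. We obtain
\be\label{E:sys}
(\sigma D-\omega)\eta=G\phi,\qquad(\sigma D-\omega)\phi=\sigma^2\Pi V\eta,
\ee
where $\sigma$ and $V$ act core by core. Equivalently,
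\be\label{E:T}
T(\omega)\eta:=(\sigma D-\omega)\CN(\sigma D-\omega)\eta-\sigma^2\Pi V\eta=0 .
\ee
From now on we also call $\omega$ an eigenvalue. The operator $T(\omega):H^1\to L^2$ is Fredholm of index $0$, $T(\bar\omega)=T(\omega)^*$, and the original equations are real. Hence the eigenvalues are symmetric about both axes, and \emph{instability means that some $\omega$ is not real}. Reversing all velocities replaces $(\sigma,\omega)$ by $(-\sigma,-\omega)$ and does not affect stability.

\subsection{Layer potentials}
Let $\zeta=e^{is}$, $\zeta'=e^{is'}$, and
\[
\Lambda_{kk}(s,s')=\log\frac{Z_k(s)-Z_k(s')}{\zeta-\zeta'},\qquad \Lambda_{kl}(s,s')=\log\big(Z_k(s)-Z_l(s')\big),\quad l\ne k .
\]
These are analytic functions on the torus. Let $\Lambda^R$ and $\Lambda^I$ be the operators with kernels $\frac1\pi\re\Lambda_{kl}$ and $\frac1\pi\im\Lambda_{kl}$, compressed to functions of mean zero. Write $\varphi=-\frac1\pi\sum_l\int\log|z-Z_l(s')|f_l(s')ds'$ with $\av{f_l}=0$. The jump relation gives
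\be\label{E:N}
\CN=(|D|^{-1}-\Lambda^R)(I+\p_s\Lambda^I)^{-1}.
\ee
Both factors are invertible, by the positivity of the single layer operator and uniqueness for the exterior Neumann problem. If the matrix entries of $B$ decay exponentially in both indices, so do those of $(I-B)^{-1}-I=B+B(I-B)^{-1}B$. Consequently
\be\label{E:K}
\CN=|D|^{-1}+K,\qquad G=|D|+\wt K,
\ee
where the entries of $K$ and $\wt K$ at $((k,m),(l,n))$ decay exponentially in $|m|+|n|$. The decay is locally uniform in analytic families.

\section{Concentrated steady hollow vortices}\label{S:steady}

\subsection{Proof of Theorem \ref{T:exist}}
The unknowns are $\alpha_k=\sum_{n\ge2}\alpha_{k,n}\zeta^{-n}$ and $g_k=\sum_{n\ge1}g_{k,n}\zeta^{-n}$, small in the Wiener algebra of $\zeta=e^{i\theta}$. Then \eqref{E:CM} is univalent and $\Gamma_k'=\rho_k(1+\alpha_k)$. We seek $\bar u=\sum_l\bar u_l$, where $\bar u_l$ is holomorphic outside $\CC_l$ and
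\[
\zeta\Gamma_l'\,\bar u_l\circ\Gamma_l=\frac{\gamma_l}{2\pi i}(1+g_l),\qquad\text{that is,}\qquad \bar u_l(z)=\frac{\gamma_l}{2\pi i}\Big\langle\frac{1+g_l}{z-\Gamma_l}\Big\rangle .
\]
On $\p\CC_k$ this gives
\be\label{E:B}
\bar U=\frac{\gamma_k}{2\pi i}\frac{B_k}{\zeta\Gamma_k'},\qquad
B_k=1+g_k+\frac{2\pi i}{\gamma_k}\rho_k\zeta(1+\alpha_k)\Big(\sum_{l\ne k}\bar u_l-\bar v_*\Big)\circ\Gamma_k .
\ee
The pressure is $P=\frac12(|v_*|^2-|U|^2)$. So the state is steady if and only if $\im B_k=0$ and
\[
p_k:=\frac{(\re B_k)^2}{|1+\alpha_k|^2}-\Big(\frac{2\pi\rho_k}{\gamma_k}\Big)^2|v_*\circ\Gamma_k|^2
\]
is constant for each $k$. These expressions are analytic in all variables, also at $\rho=0$. Moreover $\av{\im B_k}=0$, since $U$ has no flux through $\p\CC_k$.

At $\rho=0$ and $\alpha=g=0$, the linearization of $(\im B_k,p_k)$ is $(\im g_k,2\re g_k-2\re\alpha_k)$. By the Implicit Function Theorem, there are unique small $(\alpha,g)$, analytic in $\rho$, $\vec r$ and the parameters, for which $\im B_k=0$ and $\hat p_k(n)=0$ for $|n|\ge2$. To first order, $\alpha_k=O(\rho^2)$ and $B_k=1+2\rho_k\re(2\pi iF_k\zeta/\gamma_k)+O(\rho^2)$. Hence
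\be\label{E:red}
P=const-\frac{\gamma_k}{\pi\rho_k}\re(i\wt F_k\zeta)\quad\text{on }\p\CC_k,\qquad \wt F_k\text{ analytic},\quad\wt F_k|_{\rho=0}=F_k .
\ee

It remains to solve $\wt F=0$. Let $v$ be a rigid velocity field commuting with $v_*$. Such fields form a space of dimension $d=1,2,3$ in the three regimes. The field $(u\cdot v)U+Pv$ is divergence free, and in each regime its flux through large circles tends to $0$. Therefore $\sum_k\oint_{\p\CC_k}Pv\cdot n=0$, which reads
\[
\sum_k\gamma_k\big\langle\re(i\wt F_k\zeta)\,\re\big(\overline{v\circ\Gamma_k}\,\zeta(1+\alpha_k)\big)\big\rangle=0 .
\]
At $\rho=0$ these are the $d$ independent relations $\sum\gamma_k\re(iF_kv(z_k))=0$. Let $Y\subset\C^N$ be the real subspace that they define at the given configuration. Non-degeneracy says that the differential of $F$ maps onto $Y$. So we can choose $2N-d$ of the parameters, analytically in $(\rho,\vec r)$, to make the orthogonal projection of $\wt F$ to $Y$ vanish. The relations confine $\wt F$ to a subspace close to $Y$, and thus $\wt F=0$.

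In (a), the differential in $(z_k)$ alone has a one-dimensional kernel. In (b), we work with $N$-fold symmetric states, for which it is enough to vary $\Omega$. In (c), $Y=\{F_1=F_2\}$ and it is enough to vary $c\in\C$. The mirror symmetry follows from uniqueness. \hfill$\square$

\subsection{Expansions along a branch}
By local uniqueness, every branch is a curve of zeros of $\wt F$. Fix $k$ and let
\be\label{E:W}
w(z)=\frac1{z-z_k}+\sum_{l\ne k}\frac{\gamma_l}{\gamma_k}\Big(\frac1{z-z_l}-\frac1{z_k-z_l}\Big),
\ee
with the parameters taken at $\rho=0$.

\begin{lemma}\label{L:exp}
On a branch, $\sigma_k$ is analytic in $\rho$, $\sigma_k=\frac{\gamma_k}{2\pi r_k^2}(1+O(\rho^2))$, and $Z_k=z_k+\rho_ke^{is}Y_k$. The functions $Y_k$ and $V_k$ belong to $\CP$ and equal $1+O(\rho^2)$. With $z(x)=Z_k^\sharp(x)$,
\be\label{E:sharp}
xz'(x)\,w(z)=1,\qquad V_k^\sharp=-w'(z)/w(z)^2 .
\ee
In particular $Y_k^\sharp=1+\frac12S_{k,2}x^2+\cdots$ and $V_k^\sharp=1+3S_{k,2}x^2-4S_{k,3}x^3+\cdots$. Moreover
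\be\label{E:meanV}
\av{V_k}=1+2\Omega\rho^2/\sigma_k+O(\Omega^2\rho^3),
\ee
and $\hat V_k(\pm1)=O(\rho^4)$ if $\Omega=0$.
\end{lemma}

\begin{proof}
The maps defining $B_k$ and $p_k$ preserve $\CP$, and the inverse of the linearization is a Fourier multiplier. Induction on the Taylor coefficients gives $\alpha_k,g_k\in\CP$ in the variable $\theta$. Since $F_k=O(\rho)$ on the branch, they and $B_k-1$ are $O(\rho^2)$. By \eqref{E:B}, particles move with $\dot\theta=\gamma_kB_k/(2\pi\rho_k^2|1+\alpha_k|^2)$. This yields $\sigma_k$. It also shows that $s-\theta$, normalized to have mean zero, lies in $\CP$ and is $O(\rho^2)$.

The acceleration of a boundary particle equals $-\nabla P$. By \eqref{E:V} this means
\be\label{E:Vform}
V_k=i\frac{\p_s\bar U}{\bar U}+\frac{2\Omega\rho^2}{\sigma_k}-\frac{i\Omega^2\rho^2\bar Z_k}{\sigma_k\bar U}.
\ee
Here $\rho_ke^{is}\bar U\in\CP$ is a nonzero constant up to $O(\rho^2)$. So $V_k\in\CP$, $V_k=1+O(\rho^2)$, and the first term has mean $1$. This proves \eqref{E:meanV}.

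The functions $\alpha_k,g_k$ have only negative modes in $\theta$, so their leading parts vanish. Then \eqref{E:B} and \eqref{E:PV} give $(\rho_ke^{is}\bar U)^\sharp=\frac{\gamma_k}{2\pi i}xw(z)$. As $P$ is constant on $\p\CC_k$, the function $Z_k'\bar U=\rho^2|U|^2/\sigma_k$ is constant modulo $\rho^2\CP$. Its leading part is therefore constant, which is the first identity in \eqref{E:sharp}. The second follows from \eqref{E:Vform}. The expansions follow from $V_k^\sharp=(1/w)'$ and $w=(z-z_k)^{-1}-S_{k,2}(z-z_k)+S_{k,3}(z-z_k)^2+\cdots$.

If $\Omega=0$, then $|U|$ is constant on $\p\CC_k$. So $Z_k'$ is a multiple of $e^{i(s+f)}$ with $f'=V_k-1$ and $f=O(\rho^2)$. Now $\av{Z_k'}=0$ gives $\hat f(\pm1)=O(\rho^4)$.
\end{proof}

\begin{lemma}\label{L:K}
On a branch, the entries of $K$ and $\wt K$ at $((k,m),(l,n))$ are bounded by $(C\rho)^{|m|+|n|}$. Those of $K$ with $mn>0$ are $O(\rho^4)$. Up to $O(\rho^3)$,
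\[
K_{(k,1),(k,-1)}=-S_{k,2}\rho_k^2,\qquad K_{(k,1),(l,-1)}=-\frac{2\rho_k\rho_l}{(z_k-z_l)^2},\quad l\ne k .
\]
\end{lemma}

\begin{proof}
Up to a constant, $\Lambda_{kk}$ is the logarithm of $\sum_m\hat Y_k(m)\frac{\zeta^{m+1}-\zeta'^{m+1}}{\zeta-\zeta'}$. The $m$-th quotient is a sum of monomials $\pm\zeta^a\zeta'^b$ with $ab\ge0$ and $|a|+|b|=|m|$. So all $\Lambda_{kl}$ are, up to constants, holomorphic functions of $\rho,\rho\zeta^{\pm1},\rho\zeta'^{\pm1}$. The first claim follows from \eqref{E:N} by Neumann series.

Terms of that series which are at least quadratic in $\Lambda$ are $O(\rho^4)$. In a row $m>0$ the linear term is $-\Lambda^R-i\Lambda^I$, whose entry is $-2$ times the coefficient of $\zeta^m\zeta'^{-n}$ in $\Lambda_{kl}$. Let $n>0$. In $\Lambda_{kk}$ such a monomial needs two factors of size $O(\rho^2)$. In $\Lambda_{kl}$, $l\ne k$, it needs one of size $O(\rho)$ and one of size $O(\rho^3)$. Rows $m<0$ follow by conjugation. Finally, the coefficients of $\zeta\zeta'$ are $\hat Y_k(2)$ and $\rho_k\rho_l(z_k-z_l)^{-2}$ to leading order.
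\end{proof}

\section{The spectrum at low frequencies}\label{S:low}

In this section $\omega$ stays in a fixed bounded set and $\rho\to0$. The entries of $T(\omega)$ are
\be\label{E:entries}
\delta_{kl}\delta_{mn}t_{k,m}(\omega)+(\sigma_km-\omega)(\sigma_ln-\omega)K_{(k,m),(l,n)}-\delta_{kl}\sigma_k^2\widehat{(V_k-1)}(m-n),
\ee
where $t_{k,m}(\omega)=(\sigma_km-\omega)^2/|m|-\sigma_k^2$. The last two terms define an operator of size $O(\rho^2)$ from $H^1$ to $L^2$. So the eigenvalues accumulate only at the Kelvin frequencies $\sigma_km\pm|\sigma_k|\sqrt{|m|}$, taken at $\rho=0$.

Fix such a frequency $\omega_0$, and let $R$ be the finite set of modes with $t_{k,m}(\omega_0)=0$ at $\rho=0$. Eliminating the other modes, we find that the eigenvalues near $\omega_0$ are the zeros of $\det M(\omega)$, and we count them as such. The Schur complement $M$ is holomorphic and satisfies
\[
M(\omega)=T(\omega)|_{R\times R}+O(\rho^4),\qquad M(\bar\omega)=M(\omega)^* .
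\]
If $M(\omega)x=0$ and $\omega\notin\R$, it follows that
\be\label{E:Krein}
\Big(\frac{M(\omega)-M(\bar\omega)}{\omega-\bar\omega}\,x,\,x\Big)=0 .
\ee

\subsection{Proofs of Theorem \ref{T:low} and Corollary \ref{C:pair}}
For $\omega_0=0$ we have $R=\{(k,\pm1)\}$. By Rouch\'e's theorem $\det M$ has $2N$ zeros near $0$, and they are $O(\rho^2)$. Put $\omega=i\rho^2\lambda$. By Lemmas \ref{L:exp} and \ref{L:K}, up to $O(\rho^3)$ the nonzero entries in the row $(k,1)$ are
\[
-2\sigma_k\rho^2(\Omega+i\lambda),\qquad-2\sigma_k^2\rho_k^2S_{k,2},\qquad\frac{2\sigma_k\sigma_l\rho_k\rho_l}{(z_k-z_l)^2},
\]
in the columns $(k,1)$, $(k,-1)$ and $(l,-1)$. The rows $(k,-1)$ follow by conjugation. Use the coordinates $\hat\eta_k(1)=r_k\wt\delta_k$ and $\hat\eta_k(-1)=r_k\delta_k$, and multiply the rows by $r_k$. Then $\rho^{-2}M(i\rho^2\lambda)$ converges, locally uniformly in $\lambda$, to the matrix of \eqref{E:LPV} with the $k$-th equations multiplied by $-\gamma_k/\pi$. This proves (1).

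For (2), we may assume $\sigma_k>0$, and we take $\omega_0=2\sigma_k|_{\rho=0}$. By \eqref{E:NR}, $R=\{(k,1),(k,4)\}$. As $\av{V_k}=1$,
\[
\sigma_k^{-2}M\big(\sigma_k(2+\delta)\big)=\begin{pmatrix}2\delta&-\hat V_k(-3)\\-\hat V_k(3)&-\delta\end{pmatrix}+O(|\delta|^2+\rho^4).
\]
Since $\hat V_k(3)=-4S_{k,3}\rho_k^3+O(\rho^4)$, the determinant has zeros $\delta=\pm2\sqrt2\,i|S_{k,3}|\rho_k^3+O(\rho^4)$. Multiplying by $\sigma_k\rho^{-2}$ gives the growth rate.

For a pair, $S_{k,3}\ne0$. Let $\ell=r_1^2/r_2^2>1$. Condition \eqref{E:NR} holds for $k=1$ unless $2/\ell\in\{2-\sqrt2,3-\sqrt3\}$. In these two cases $2\ell$ equals $4+2\sqrt2$ or $2+2/\sqrt3$. Neither number is of the form $n\pm\sqrt n$, so \eqref{E:NR} holds for $k=2$. \hfill$\square$

\subsection{Absence of unstable eigenvalues}

\begin{lemma}\label{L:low}
Consider one of the branches in Theorem \ref{T:stable}. In case {\rm(a)}, assume that no two cores share a nonzero Kelvin frequency, which holds for almost every $\vec r$. Then for every $L$, all eigenvalues with $|\omega|\le L$ are real if $\rho$ is small enough.
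\end{lemma}

\begin{proof}
\emph{The frequency $\omega_0=0$.} We first recall from \cite{Ha} that the polygons with $N\le6$ are strongly stable. Take $z_k^N=1$ and $\gamma_k=2\pi$, so that $\Omega=\frac{N-1}2$. For $\delta_k=az_k^{p+1}$ and $\wt\delta_k=\wt az_k^{p-1}$, \eqref{E:LPV} becomes
\[
(\Omega+i\lambda)\wt a+\Omega_pa=0,\qquad(\Omega-i\lambda)a+\Omega_p\wt a=0,\qquad\Omega_p=\Omega-\tfrac12p(N-p).
\]
For $p=0$ this is a Jordan block at $0$. For $1\le p\le N-1$ we have $|\Omega_p|<\Omega$. So $i\lambda$ is real and nonzero, and $|a|^2-|\wt a|^2$ has the sign of $i\lambda$.

Suppose that, in a rotating case, non-real eigenvalues $\omega=i\rho^2\lambda$ exist with $\lambda\to\lambda_0\ne0$. In the limit, \eqref{E:Krein} gives an eigenvector of \eqref{E:LPV} with $\sum\gamma_k(|\delta_k|^2-|\wt\delta_k|^2)=0$, a contradiction. Only two eigenvalues have $\lambda\to0$. One of them is exactly $0$, by rotation invariance. So the other $\omega$ is real too, since non-real ones come in conjugate pairs.

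For Pocklington's pair, the reflection $(\eta_1,\eta_2)(s)\mapsto(\eta_2,\eta_1)(-s)$ in the real axis commutes with $T(\omega)$. It splits $M$ into two blocks, each with two zeros near $0$. The two translations provide the zero $\omega=0$ of each block, so the remaining zeros are real.

\emph{The frequencies $\omega_0>0$.} Say that a mode in $R$ has type $\pm$ if $\omega_0=|\sigma_k|(|m|\pm\sqrt{|m|})$ at $\rho=0$. The type is the sign of $t_{k,m}'(\omega_0)$. Suppose that there are non-real eigenvalues $\omega\to\omega_0$. By \eqref{E:Krein}, a unit null vector has components of both types which are bounded away from $0$. Hence, if at these $\omega$
\be\label{E:diag}
M(\omega)=\diag\big(d_i(\omega-\omega_i)\big)+O(\ep),\qquad d_i\asymp1,
\ee
then $\omega=\omega_i+O(\ep)=\omega_{i'}+O(\ep)$ for two indices $i,i'$ of opposite types. We show that this is impossible.

In all our cases the modes in $R$ belong to one core or to congruent cores. Write $\sigma=|\sigma_k|$ and $V=V_k$. The equation $m+\sqrt m=n-\sqrt n$ forces $m=p^2$ and $n=(p+1)^2$ for an integer $p\ge1$. So $R$ consists of modes with these values of $|m|$. Put $j=2p+1$.

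If $\Omega\ne0$, all modes in $R$ have indices of the same sign. Then \eqref{E:diag} holds with $\ep=\rho^3$ and $\omega_i=\sigma(|m|\pm\sqrt{|m|\av V})$. The two values differ by $\sigma j(\av V^{1/2}-1)\asymp\rho^2$, by \eqref{E:meanV}.

For Pocklington's pair, \eqref{E:diag} with $\ep=\rho^2$ first gives $\omega=\sigma p(p+1)+O(\rho^2)$. Let $p=1$. Up to $O(\rho^3)$, the only off-diagonal entries couple the two modes with $|m|=1$, and they are $\asymp\rho^2$ by Lemma \ref{L:K}. Diagonalize this block by a constant unitary matrix. We get \eqref{E:diag} with $\ep=\rho^3$, where $\omega_i=2\sigma\pm c_1\rho^2$, $c_1\neq0$, for type $+$, and $\omega_i=2\sigma$ for type $-$.

Let $p\ge2$. Up to $O(\rho^3)$, $V-1$ has only the modes $\pm2$, and $|\hat V(2)|\asymp\rho^2$. The entries of $K$ that involve $R$ are $O(\rho^5)$, and $j\ge5$. So $M$ is diagonal up to $O(\rho^5)$, with entries
\[
t_m(\omega)-\sigma^4|\hat V(2)|^2\big(t_{m+2}^{-1}+t_{m-2}^{-1}\big),\qquad m=p^2,\ (p+1)^2 .
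\]
At $\omega=\sigma p(p+1)$ we have $t_n=\sigma^2(n-p^2)(n-(p+1)^2)/n$ for $n>0$. Thus \eqref{E:diag} holds with $\ep=\rho^5$ and
\[
\frac{\omega_i}\sigma-p(p+1)=-\frac{p(p+1)^2}{j^2-4}|\hat V(2)|^2\quad(\text{type }+),\qquad\frac{p^2(p+1)}{j^2-4}|\hat V(2)|^2\quad(\text{type }-).
\]
In every case the two types are separated by much more than $\ep$.
\end{proof}

\section{The spectrum at high frequencies}\label{S:high}

We work in one of two settings, with constants uniform in each.
\begin{itemize}
\item[(I)] The steady state lies in a compact piece of a branch, with $\rho>0$, or of an analytic continuation. Put $\delta=1$.
\item[(II)] The steady state lies on a branch and $\rho\ll1$. In case (a) of Theorem \ref{T:exist}, $\vec r$ may vary in a compact set. Put $\delta=\rho^4$.
\end{itemize}
In both settings $V_k>0$, $|\hat V_k(n)|\le C\vartheta^{2|n|}$, and the entries of $\wt K$ are bounded by $C\vartheta^{2|m|+2|n|}$. Here $\vartheta<1$ is fixed in (I) and $\vartheta=C\rho^{1/2}$ in (II). Replacing $s$ by $-s$ on some cores, we assume that all $\sigma_k>0$. Throughout, $a=\re\omega\ge a_0$ with $a_0$ large, and $\ep_a$ denotes any quantity that is $O(\delta e^{-c_0a})$.

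\subsection{Comparison with a differential operator}
On periodic functions $X=(\eta,\phi)\in H^1\times H^1$ of arbitrary mean, define
\[
A_1X=(\sigma D\eta-G\Pi\phi,\ \sigma D\phi-\sigma^2\Pi V\eta),\qquad A_0X=(\sigma D\eta-D\phi,\ \sigma D\phi-\sigma^2V\eta),
\]
and $A_\nu=A_0+\nu(A_1-A_0)$ for $0\le\nu\le1$. Eigenvectors of $A_1$ with $\omega\ne0$ have mean zero, so they are the solutions of \eqref{E:sys}. If $A_\nu X=\omega X$, then
\[
|\im\omega|\,\|\eta\|\le C\|\phi\|_{H^1},\qquad|\im\omega|\,\|\phi\|\le C\|\eta\|,\qquad\|\phi\|_{H^1}\le C(1+|\omega|)\|\phi\|+C\|\eta\| .
\]
Therefore all eigenvalues satisfy
\be\label{E:par}
|\im\omega|\le C(1+|\omega|)^{1/2}.
\ee
The principal part of $A_\nu$ is triangular, so $A_\nu-\omega$ is Fredholm of index $0$. Thus $A_\nu$ has compact resolvent, and its Riesz projections depend continuously on $\nu$ and on the steady state.

\begin{lemma}\label{L:Agmon}
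If $A_\nu X=\omega X$, then $\|(A_1-A_0)X\|\le\ep_a\|X\|$.
\end{lemma}

\begin{proof}
Let $L=a/(2\max\sigma_k)$, and let $\Pi_L$ project to the modes $n\le L$. On these modes $|\sigma_kn-\omega|\ge c_0(|n|+a)$. Let $\|\cdot\|_*$ be the $\ell^2$ norm of the Fourier coefficients with the weight $\vartheta^{-\chi(n)}$, where $\chi(n)=\min\{L,\max\{L-n,0\}\}$. As $\chi$ is $1$-Lipschitz, $V$ and $\wt K$ are bounded in this norm, uniformly in $L$. The second equation, and then the first, give
\[
\|(|D|+a)\Pi_L\phi\|_*\le C\|\eta\|_*,\qquad a\|\Pi_L\eta\|_*\le C\|D\Pi_L\phi\|_*+C\|\phi\|_*\le C\|X\|_* .
\]
Since $\|X\|_*\le\|\Pi_LX\|_*+\|X\|$ and $a$ is large, we get $\|X\|_*+\|D\Pi_L\phi\|_*\le C\|X\|$. Now
\[
(A_1-A_0)X=\big((D-|D|-\wt K)\phi,\ \sigma^2\av{V\eta}\big),
\]
and $\chi(n)\ge L-\max\{n,0\}$. So each term is $O(\vartheta^L\|X\|)$.
\end{proof}

\subsection{Hill's equation}
The operator $A_0$ does not couple the cores. Fix one core, drop its index, and let $\mu=\omega/\sigma$. Define
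\be\label{E:Liou}
b=\av{\sqrt V},\qquad\frac{d\tau}{ds}=\frac{\sqrt V}b,\quad\av{\tau-s}=0,\qquad q=V^{1/4}\p_\tau^2V^{-1/4}+\frac{b^2}4(1-V).
\ee
We regard $q$ as a $2\pi$-periodic function of $\tau$, and $\av q$ is its mean in $\tau$. On a branch, $q\in\CP$ and $q=O(\rho^2)$. On $2\pi$-periodic functions of $\tau$, let
\be\label{E:H}
H(\mu)=(D_\tau-\kappa)^2+q-E,\qquad\kappa=\mu+\tfrac12\av V,\qquad E=b^2(\mu+\tfrac14).
\ee
Substitute
\be\label{E:sub}
\phi=\sigma e^{i\Phi}V^{1/4}v(\tau),\qquad\Phi=\mu s+\frac12\int_0^sV-\kappa\tau .
\ee
The phase $\Phi$ is periodic, and $|e^{i\Phi}|=e^{-(s-\tau)\im\mu}$. The identity $DV^{-1}D-D=(D-\frac V2)V^{-1}(D-\frac V2)-\frac V4$ and the Liouville transformation give
\be\label{E:conj}
\big[(D-\mu)V^{-1}(D-\mu)-D\big]\phi=\sigma b^{-2}e^{i\Phi}V^{1/4}H(\mu)v .
\ee
The left side is what results from eliminating $\eta=\sigma^{-1}V^{-1}(D-\mu)\phi$ from $A_0X=\omega X$. So $\omega$ is an eigenvalue of $A_0$ exactly when some $H_k(\omega/\sigma_k)$ has a kernel.

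For an eigenvector of $A_\nu$, this formula for $\eta$ holds up to $V^{-1}$ times a constant of size $\ep_a\|X\|$. By \eqref{E:par}, the substitution \eqref{E:sub} changes norms by factors at most $e^{C\sqrt a}$, which $\ep_a$ absorbs. Lemma \ref{L:Agmon} therefore yields
\be\label{E:quasi}
A_\nu X=\omega X,\ X\ne0\quad\Longrightarrow\quad v=(v_k)\ne0\ \text{ and }\ \|H_k(\omega/\sigma_k)v_k\|\le\ep_a\|v\|\ \text{ for all }k .
\ee

The diagonal entries of $H(\mu)$ in the Fourier basis are
\be\label{E:hn}
h_n=(n-\kappa)^2-\varpi^2=(\mu-\mu_n^+)(\mu-\mu_n^-),\qquad\mu_n^\pm=n+\frac{b^2-\av V}2\pm b\sqrt{n+d},
\ee
where $\varpi=(E-\av q)^{1/2}\asymp\sqrt a$ and $d=\frac14(b^2+1)-\frac12\av V-b^{-2}\av q$. Note that $\p_\mu(\kappa\pm\varpi)=1+O(a^{-1/2})$. Let $n_\pm$ be integers nearest to $\kappa\mp\varpi$ at $\mu=a/\sigma$. For $|\mu-a/\sigma|\le\frac14$ we then have
\be\label{E:hbound}
h_{n_\pm}\asymp\sqrt a\,(\mu-\mu_{n_\pm}^\pm),\qquad|h_n|\ge c_0(\sqrt a+|n-\kappa|),\quad n\ne n_\pm .
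\ee

\begin{lemma}\label{L:Schur}
For $|\mu-a/\sigma|\le\frac14$, the Schur complement of $H(\mu)$ on the modes $n_\pm$ is
\be\label{E:Smat}
S(\mu)=\diag\big(h_{n_\pm}(1+O(\delta/a))\big)+O(\delta/a).
\ee
There are at most two points $\mu_i$ such that $\|H(\mu)^{-1}\|\le C\prod_i|\mu-\mu_i|^{-1}$ for $|\mu-a/\sigma|\le\frac18$.
\end{lemma}

\begin{proof}
Expand $S$ in powers of $\Pi q$, whose square is $O(\delta)$. By \eqref{E:hbound}, the terms of order three and higher sum to $O(\delta/a)$. The off-diagonal terms of orders one and two are also $O(\delta/a)$, because $n_--n_+\asymp\sqrt a$ and $\hat q$ decays exponentially. The diagonal term of order two at $n=n_\pm$ is $-\sum_p|\hat q(p)|^2/h_{n+p}$, over $n+p\ne n_\pm$. Pair $p$ with $-p$ and use $h_{n+p}+h_{n-p}=2h_n+2p^2$. The one unpaired term has $|p|=n_--n_+$ and is negligible. The sum is thus $O(\delta(1+|h_n|)/a)$, which proves \eqref{E:Smat}.

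Choose a circle about $a/\sigma$, of radius in $[\frac18,\frac14]$, at distance at least $\frac1{40}$ from both $\mu_{n_\pm}^\pm$. On it $\det S\asymp a$, and by Rouch\'e's theorem $\det S$ has at most two zeros $\mu_i$ inside. The maximum principle gives $|\det S|\ge c_0a\prod|\mu-\mu_i|$ inside the circle. The bound on $H^{-1}$ follows.
\end{proof}

\subsection{Criteria for instability}
We give a sufficient condition and a necessary one.

\begin{lemma}\label{L:suff}
In setting {\rm(I)} there is $c_1>0$ with the following property. Suppose that $H_1(\omega_*/\sigma_1)$ has a kernel, where $a=\re\omega_*\ge a_0$ and $e^{-c_1a}\le\im\omega_*\le c_1$. Then \eqref{E:sys} has an eigenvalue with $|\omega-\omega_*|\le\frac12\im\omega_*$.
\end{lemma}

\begin{proof}
Let $y=\im\omega_*$. Lemma \ref{L:Schur}, applied to all cores, provides at most $2N$ points $\sigma_k\mu_{k,i}$. Take a circle about $\omega_*$, of radius in $[y/4,y/2]$, at distance at least $y/(20N)$ from all of them. On this circle $\|H_k^{-1}\|\le Cy^{-2}$ for all $k$. If $c_1$ is small, \eqref{E:quasi} shows that no $A_\nu$ has an eigenvalue on the circle. So the rank of the Riesz projection does not depend on $\nu$, and it is positive for $\nu=0$.
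\end{proof}

\begin{lemma}\label{L:nec}
In setting {\rm(II)}, let $\omega$ be a non-real eigenvalue with $a\ge a_0$. Then there are cores $k,l$ and integers $m,n\asymp a$ such that
\be\label{E:coll}
|\sigma_k\mu_{k,m}^+-\sigma_l\mu_{l,n}^-|\le C\rho^4m^{-3/2}.
\ee
\end{lemma}

\begin{proof}
If $|\im\omega|\ge\frac18\min\sigma_k$, then $|h_n|\ge c_0\sqrt a$ for all $n$ and all cores, which contradicts \eqref{E:quasi}. So Lemma \ref{L:Schur} applies on every core. Write
\[
v_k=x_k^+e^{in_+\tau}+x_k^-e^{in_-\tau}+v_k^\perp,\qquad x=(x_k^\pm).
\]
By \eqref{E:quasi} and \eqref{E:hbound},
\be\label{E:x}
\sqrt a\,\|v_k^\perp\|+\|(D_\tau-\kappa)v_k^\perp\|\le C|x|,\qquad|S_k(x_k^+,x_k^-)^T|\le\ep_a|x| .
\ee

Pair the two equations in \eqref{E:sys} with $\phi$ and $\eta$, add them, and take imaginary parts. Since $\omega\notin\R$, we get $\sum_k\re(\eta_k,\phi_k)=0$. On the other hand, \eqref{E:sub} gives
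\[
(\eta_k,\phi_k)=\sigma_k\int|e^{i\Phi}|^2V_k^{-1/2}\,\bar v_k\,(D_\tau-\kappa)v_k\,d\tau+O(|x|^2).
\]
The weight in this integral is $1+O(\rho^2)$, and $n_\pm-\kappa=\mp\varpi+O(1)$. Therefore
\[
\sum_k\sqrt{\sigma_k}\big(|x_k^-|^2-|x_k^+|^2\big)=O(\rho^2+a^{-1/2})|x|^2 .
\]
So there are $k$ and $l$ with $|x_k^+|,|x_l^-|\ge c_0|x|$. By \eqref{E:Smat} and \eqref{E:x}, the corresponding entries $h_{n_+}$ and $h_{n_-}$ are $O(\rho^4/a)$. By \eqref{E:hbound}, both numbers in \eqref{E:coll} are within $C\rho^4a^{-3/2}$ of $\omega$.
\end{proof}

\section{Density of the unstable sizes}\label{S:dense}

We may assume $\sigma_1>0$. We work on the first core and drop its index.

\subsection{Gaps and collisions}\label{SS:gaps}
The potential $q$ extends holomorphically and boundedly to a complex neighborhood of any compact interval of parameters. On the branch it also extends to a disk about $\rho=0$. The following construction is uniform on such neighborhoods.

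For a large integer $j$, consider $(D_\tau-\frac j2-x)^2+q-E$ with independent variables $|x|\le\frac18$ and $|E-\frac{j^2}4|\le\frac j4$. On the modes $n\ne0,j$, the operator $(D_\tau-\frac j2-x)^2-E$ has an inverse $\mathcal R=O(1/j)$. Extend $\mathcal R$ by zero. The Schur complement on the modes $0,j$ is
\[
\diag\big((\tfrac j2+x)^2-E,\ (\tfrac j2-x)^2-E\big)+\Sigma(x,E),
\]
where $\Sigma$ is the compression of $q-q\mathcal Rq+q\mathcal Rq\mathcal Rq-\cdots$ to these modes. It is holomorphic and bounded. By Cauchy's estimate, $\p_x\Sigma=O(1)$ and $\p_E\Sigma=O(1/j)$ on smaller disks.

Each entry of $\Sigma$ is a sum over paths of Fourier indices. Reversing the paths and replacing $n$ by $j-n$ shows that $\Sigma_{00}=\Sigma_{jj}$ at $x=0$. By the contraction principle, $E=\frac{j^2}4+\Sigma_{00}(0,E)$ has a unique solution $E_j=\frac{j^2}4+O(1)$. Define
\[
\mathfrak c_j=\Sigma_{j0}(0,E_j).
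\]
Then $\mathfrak c_j$ is holomorphic in the parameter and bounded uniformly in $j$. For real parameters $E_j$ is real and $\Sigma(0,E_j)$ is Hermitian. In that case $2|\mathfrak c_j|$ is comparable to the $j$-th gap of $-\p_\tau^2+q$, although we shall not use this.

Let $\mu_j=b^{-2}E_j-\frac14$. We call a real parameter a \emph{$j$-collision} if $\mu_j+\frac12\av V-\frac j2$ is an integer.

\begin{lemma}\label{L:coll}
In setting {\rm(I)} there is $c_2>0$ such that the following holds for large $j$. At any $j$-collision with $|\mathfrak c_j|\ge e^{-c_2j^2}$, there is an eigenvalue with $\im\omega>0$ and $\re\omega\asymp j^2$.
\end{lemma}

\begin{proof}
After a shift of the Fourier index, $H(\mu_j+x)$ is the above operator with $E=E_j+b^2x$. Its Schur complement is
\[
\begin{pmatrix}jx&\bar{\mathfrak c}_j\\ \mathfrak c_j&-jx\end{pmatrix}+O(|x|).
\]
The determinant is $-j^2x^2-|\mathfrak c_j|^2+O(j|x|^2+|\mathfrak c_j||x|)$. By Rouch\'e's theorem it has a zero with $\big|x-i|\mathfrak c_j|/j\big|\le|\mathfrak c_j|/(2j)$. Now apply Lemma \ref{L:suff}.
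\end{proof}

\subsection{The leading coefficients of the gaps}\label{SS:beta}
On the branch, write $q^\sharp(\xi)=\sum_{p\ge1}q_p\xi^p$, where $\xi$ corresponds to $\rho_1e^{i\tau}$. The equation
\be\label{E:Jost}
(\xi\p_\xi)^2y+q^\sharp y=\tfrac14\ell^2y
\ee
has the formal solution $y=\xi^{\ell/2}e(\xi,\ell)$, $e=\sum_{n\ge0}e_n(\ell)\xi^n$, where
\be\label{E:rec}
e_0=1,\qquad n(n+\ell)e_n=-\sum_{p=1}^nq_pe_{n-p}.
\ee
Define $\beta_j=\sum_{p=1}^jq_pe_{j-p}(-j)$. Then, for each large $j$,
\be\label{E:lead}
\mathfrak c_j(\rho)=\beta_j\rho_1^j+O(\rho^{j+1})\qquad\text{as }\rho\to0 .
\ee
Indeed, $\hat q(p)=O(\rho^{|p|})$ and $\hat q(0)=O(\rho^2)$. So only strictly increasing paths from $0$ to $j$ contribute to $\Sigma_{j0}$ at the order $\rho^j$. At $\rho=0$ their denominators are $n(n-j)$, and their sum is generated by \eqref{E:rec} with $\ell=-j$.

The next lemma is where the presence of a second vortex matters.

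\begin{lemma}\label{L:beta}
It holds that $\limsup_{j\to\infty}|\beta_j|^{1/j}>0$.
\end{lemma}

\begin{proof}
Suppose that $|\beta_j|^{1/j}\to0$.

\emph{Step 1: $e(\cdot,1)$ is meromorphic on $\C$.} For $n\ge1$, $e_n(\ell)$ is rational, vanishes at infinity, and has at most simple poles at $-1,\dots,-n$. The residue of $e_j$ at $-j$ is $-\beta_j/j$. The residues of $e_{j+n}$ at $-j$ satisfy \eqref{E:rec} with $\ell=j$, so they equal $-\beta_je_n(j)/j$. Partial fractions give, as formal series in $\xi$,
\[
e(\xi,\ell)+\sum_{j\ge1}\frac{\beta_j\xi^j}{j(\ell+j)}\,e(\xi,j)=1,\qquad\ell=1,2,\dots
\]
This system has the form $(I+\mathcal K(\xi))e=\mathbf 1$. By our assumption, $\mathcal K$ is an entire family of compact operators on bounded sequences, and $\mathcal K(0)=0$. The analytic Fredholm theorem gives a solution that is meromorphic on $\C$. Its Taylor series is the unique formal solution.

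\emph{Step 2: the point vortex flow.} Regard $z=Z_1^\sharp$ as a function of $\xi$, so that $z=z_1+\xi+\cdots$. By \eqref{E:Liou} and \eqref{E:sharp}, $d\xi/\xi=\sqrt{V^\sharp}\,dx/x=\sqrt{V^\sharp}\,w\,dz$. Hence
\be\label{E:Q}
Q(z)\,\big(\xi z'(\xi)\big)^2=1,\qquad Q(z)=-w'(z)=\sum_{l=1}^N\frac{\gamma_l}{\gamma_1(z-z_l)^2}.
\ee
The function $f=\frac i2b\sqrt V-\frac14\p_\tau\log V\in\CP$ satisfies $\p_\tau f+f^2=q-\frac14b^2$. Taking leading parts, we see that $y=(V^\sharp)^{-1/4}\exp(\frac12\int V^\sharp dx/x)$ solves \eqref{E:Jost} with $\ell=1$. Since $V^\sharp dx/x=-d\log w$, we have $y^2=(V^\sharp)^{-1/2}w^{-1}=\xi z'(\xi)$. Therefore
\[
z'(\xi)=e(\xi,1)^2 ,
\]
and $z'$ is meromorphic on $\C$. By \eqref{E:Q}, $Q(z(\xi))$ is single-valued under analytic continuation. A nonzero residue of $z'$ would then make the non-constant rational function $Q$ periodic. So $z$ itself is meromorphic on $\C$.

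\emph{Step 3.} At a point $\xi\ne0$, $z$ cannot take as its value a finite zero or a pole of $Q$. Otherwise $Q(z)z'^2$ would have a zero or a double pole there, contrary to \eqref{E:Q}. There are at least three such values. This is clear if $N\ge3$. If $N=2$, the polynomial $\gamma_1(z-z_2)^2+\gamma_2(z-z_1)^2$ is not constant and does not vanish at $z_1$ or $z_2$. By Picard's great theorem, $z$ is rational. But $z(0)=z_1$, so $z$ omits two values on all of $\C$. This is impossible for a non-constant rational function.
\end{proof}

\subsection{Proof of Theorem \ref{T:dense}}
First, $b$ is not constant on the branch. We have $b=1$ at $\rho=0$. If $\Omega\ne0$, then $b-1\asymp\rho^2$ by \eqref{E:meanV}. If $\Omega=0$, then $\av V=1$, and $V\not\equiv1$ because $V^\sharp=(1/w)'\not\equiv1$. So $b<1$ for small $\rho>0$, by the Cauchy--Schwarz inequality.

For $L>0$, let $\CU_L$ be the set of parameters for which there is an eigenvalue with $\im\omega>0$ and $\re\omega>L$. This set is open, and so is $\CU$. By Baire's theorem it suffices to show that each $\CU_L$ is dense.

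Suppose that a compact interval $I$ of positive length misses $\CU_L$. Shrink $I$ so that $b'\ne0$ on $I$, and so that the $\mathfrak c_j$ are holomorphic and uniformly bounded on the concentric disk of radius $10|I|$. The function
\[
\mu_j+\tfrac12\av V-\tfrac j2=\frac{j^2}{4b^2}-\frac j2+O(1)
\]
is continuous on $I$. So every subinterval of length $C/j^2$ contains a $j$-collision. By Lemma \ref{L:coll}, $|\mathfrak c_j|\le e^{-c_2j^2}$ at all $j$-collisions in $I$, for large $j$.

Let $n=\lfloor c_3j^2\rfloor$ with $c_3>0$ small. Choose $n$ of these collisions, at mutual distances at least $|I|/(2n)$, and interpolate $\mathfrak c_j$ at them. The absolute values of the Lagrange basis polynomials have sum at most
\[
\sum_{i=1}^n\frac{(2n)^{n-1}}{(i-1)!\,(n-i)!}\le(4e)^n
\]
on $I$. Hermite's formula bounds the interpolation error by $C9^{-n}$. For small $c_3$ we obtain
\be\label{E:small}
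\sup_I|\mathfrak c_j|\le(4e)^ne^{-c_2j^2}+C9^{-n}\le Ce^{-c_0j^2}.
\ee

By the two-constants theorem, a bound of the form \eqref{E:small} propagates, with a smaller $c_0$, to compact subsets of any connected open set on which the $\mathfrak c_j$ are holomorphic and uniformly bounded. If $I$ lies on a continuation, we first carry the bound to a piece of the branch. This is legitimate because $|\mathfrak c_j|$ does not depend on the origin of $s$. We then carry it to a disk about $\rho=0$. Cauchy's estimate and \eqref{E:lead} give $|\beta_j|\le C^je^{-c_0j^2}$ for all large $j$. This contradicts Lemma \ref{L:beta}. \hfill$\square$

\section{Spectral stability for most sizes}\label{S:stable}

We now prove Theorem \ref{T:stable}. Fix $a_0$ large. By Lemma \ref{L:low} and \eqref{E:par}, for small $\rho$ there is no non-real eigenvalue with $|\re\omega|\le a_0$. By Lemma \ref{L:nec}, it remains to measure the set of $\rho\in[\ep,2\ep]$ on which \eqref{E:coll} holds for some large $m$ and $n$.

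\emph{Equal or congruent cores.} This is the only possibility for the polygons and for Pocklington's pair. With $j=n-m$, \eqref{E:coll} becomes
\be\label{E:f}
|f_{m,j}(\rho)|\le C\rho^4m^{-3/2},\qquad f_{m,j}=j-b\big(\sqrt{m+d}+\sqrt{n+d}\big),
\ee
which forces $j\asymp\sqrt m$. The analytic functions $b$ and $d$ satisfy $b-1\asymp\rho^p$ and $d=O(\rho^p)$. Here $p=2$ if $\Omega\ne0$. For Pocklington's pair $p=4$: indeed $\av V=1$, so $b=1-\frac14|\hat V(2)|^2+O(\rho^5)$ and $\av q=O(\rho^4)$. For large $m$ it follows that
\[
f_{m,j}'(\rho)\asymp\sqrt m\,\rho^{p-1},\qquad f_{m,j}(\rho)-f_{m,j}(0)\asymp\sqrt m\,\rho^p .
\]
In particular, \eqref{E:f} is impossible if $f_{m,j}(0)=0$. Otherwise
\[
|f_{m,j}(0)|=\frac{\sqrt n+\sqrt m}{\sqrt n+\sqrt m+1}\cdot\frac{|(j-1)^2-4m|}{j-1+2\sqrt m}\ge\frac{c_0}{\sqrt m},
\]
and \eqref{E:f} requires $m\ge c_0\ep^{-p}$. For each such $m$, at most $C(1+\sqrt m\,\ep^p)$ values of $j$ can occur. Each of them contributes an interval of length at most $C\ep^{5-p}m^{-2}$. The total measure is at most
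\[
C\ep^{5-p}\sum_{m\ge c_0\ep^{-p}}\big(m^{-2}+\ep^pm^{-3/2}\big)\le C\ep^5 .
\]

\emph{Different cores in case {\rm(a)}.} Let $\vec r$ range over a compact box. We have $\sigma_k=|\gamma_k|/(2\pi r_k^2)+O(\rho^2)$ in $C^1$ with respect to $\vec r$. So for $k\ne l$ and large $m\asymp n$,
\[
\p_{r_k}\big(\sigma_k\mu_{k,m}^+-\sigma_l\mu_{l,n}^-\big)\asymp m .
\]
For fixed $\rho$, the set of $\vec r$ satisfying \eqref{E:coll} thus has measure $O(\rho^4m^{-5/2})$. There are $O(m)$ values of $n$, so the union over $m$ and $n$ has measure $O(\rho^4)$.

Let $\mathfrak m_i(\vec r)$ be the measure of the set of $\rho\in[2^{-i},2^{1-i}]$ for which \eqref{E:coll} holds with some $k\ne l$. By Fubini's theorem, $\int\mathfrak m_i\,d\vec r\le C2^{-5i}$ for large $i$. Hence $\sum_i2^{4i}\mathfrak m_i(\vec r)<\infty$ for almost every $\vec r$.

Summing both estimates over dyadic intervals, we obtain $|\CU\cap(0,\ep)|=O(\ep^4)$. This completes the proof of Theorem \ref{T:stable}. \hfill$\square$

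\end{document}
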